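\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Bj\"orck's ambiguity function]
{Bj\"orck's ambiguity function and a short proof of the Kloosterman bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Benedetto, Benedetto, and Woodworth proved that the discrete ambiguity
function of the Bj\"orck sequence of odd prime length $p$ has modulus less
than $2/\sqrt p+4/p$ away from the origin, and less than
$2/\sqrt p+4/p^{3/2}$ if $p\equiv3\pmod 4$. Their argument quotes Weil's
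bound for Kloosterman sums, the evaluation of the quadratic Gauss sum, and
Bj\"orck's theorem on zero autocorrelation. We give a short proof that quotes
none of these. One identity reduces both estimates to the Kloosterman bound
and also yields zero autocorrelation. The Kloosterman bound, with its sharp
constant, is proved by an Euler product and a count of the roots of one
polynomial. No curves, derivatives, or multiple zeros are needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Purpose}
\label{sec:purp}

Throughout, $p$ is an odd prime and $\FF_q$ is the field with $q$ elements,
so that $\FF_p=\ZZ/p\ZZ$.

\begin{defn}
\label{def:amb}
The \emph{discrete ambiguity function} of a sequence $u:\FF_p\to\CC$ is
\[
A_p(u)[m,n]=\frac1p\sum_{k\in\FF_p}u[k+m]\,\overline{u[k]}\,
e^{-2\pi ikn/p},\qquad m,n\in\FF_p .
\]
We call $u$ a \emph{CAZAC} (constant amplitude zero autocorrelation)
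sequence if $|u[k]|=1$ for all $k$ and $A_p(u)[m,0]=0$ for all $m\ne0$.
\end{defn}

Bj\"orck \cite{Bjo} constructed a CAZAC sequence $u_p$ for each $p$.
J.~J.~Benedetto, R.~L.~Benedetto, and J.~T.~Woodworth
\cite[Theorem~3.8]{BBW} proved that, for $(m,n)\ne(0,0)$,
\begin{equation}
\label{eq:main}
|A_p(u_p)[m,n]|<\frac{2}{\sqrt p}+
\begin{cases}
4/p&\text{if }p\equiv1\pmod4,\\
4/p^{3/2}&\text{if }p\equiv3\pmod4,
\end{cases}
\end{equation}
and they observed that no CAZAC sequence admits a bound below
$1/\sqrt{p-1}$. Our purpose is to prove \eqref{eq:main} briefly and from
first principles; see Theorem~\ref{thm:main}.

\begin{rem}
\label{rem:weil}
As is stressed in \cite{BBW}, the depth of \eqref{eq:main} lies in Weil's
bound for Kloosterman sums \cite{Weil}. We therefore prove that bound, in
Section~\ref{ssec:kloo}. Its essential step, Lemma~\ref{lem:count}, uses
only that $M$ vectors in a space of dimension $M-1$ are dependent, and that
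a nonzero polynomial has no more roots than its degree.
\end{rem}

\begin{rem}
\label{rem:reduction}
The deduction of \eqref{eq:main} from Weil's bound is also shorter than in
\cite{BBW}. There, the ambiguity function is expanded into nine terms, the
complex coefficients are computed in each residue class, and the case
$p\equiv3\pmod4$ requires a separate inequality. We first rotate the
sequence and center the shift. The resulting identity,
Lemma~\ref{lem:identity}, displays the real and imaginary parts, and the
estimates can be read from it. The sign of the Gauss sum plays no role.
\end{rem}

\subsection{Background}
\label{sec:back}

For the origins of Bj\"orck's sequences and their use in radar and
communications, we refer to \cite{BBW}. From that paper we take the plan of
writing $u_p$ in terms of the Legendre symbol and isolating a Kloosterman
sum by the formula of Jacobsthal \cite{Jac} and Sali\'e \cite{Sal}.

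Weil \cite{Weil} derived his bound from the Riemann hypothesis for curves
over finite fields. Stepanov \cite{Ste} found an elementary proof using
auxiliary polynomials with zeros of high multiplicity, and Schmidt
\cite{Sch} developed the method further. The standard account
\cite[Chapter~11]{IK} passes through hyperelliptic curves and Hasse
derivatives. Recent polynomial treatments of Weil's character sum bounds
include those of Kopparty \cite{Kop} and of Wu and Zhu
\cite[Section~18.23]{WZ}. Bombieri \cite{Bom} replaced Stepanov's
derivatives by the Frobenius map over a field of square order, and counted
dimensions by the Riemann--Roch theorem. In another direction, Zhang
\cite{Zha} gives an account of a new proof of Deligne's general theorem,
suggested by Alp\"oge; its analytic part is elementary, but it relies on
$\ell$-adic cohomology.

\begin{rem}
\label{rem:credit}
The ideas behind Section~\ref{ssec:kloo} come from these classical sources.
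Lemma~\ref{lem:euler} and the passage from extension fields back to $\FF_p$
are standard; see \cite[Chapter~5, \S5]{LN}. Bounding the fibers of the
trace from above, after splitting the trace into two halves, belongs to the
Stepanov--Schmidt method \cite[Chapter~II]{Sch}. Lemma~\ref{lem:count} is an
explicit version of Bombieri's dimension count. What we add is a choice of
Laurent polynomials, indexed by the digits of their degrees, for which the
curve, the Riemann--Roch theorem, and the multiplicities all drop out. We
have not seen the argument in this form elsewhere.
\end{rem}

\subsection{Outline}
\label{sec:outline}

Section~\ref{sec:bjorck} puts the two families of Bj\"orck sequences in a
common form. The Kloosterman bound is proved in Section~\ref{ssec:kloo},
and \eqref{eq:main} in Section~\ref{ssec:main}. Section~\ref{sec:table},
which is not part of the proof, checks our identity against numerical data.

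\section{Bj\"orck sequences and the Legendre symbol}
\label{sec:bjorck}

Let $\chi$ be the Legendre symbol on $\FF_p$, with $\chi[0]=0$. It is
multiplicative, its values sum to $0$, and $\chi[-1]=(-1)^{(p-1)/2}$. Let
$\delta$ be the indicator function of $\{0\}$.

\begin{defn}
\label{def:bjorck}
For $p\equiv1\pmod4$, the \emph{Bj\"orck sequence} is
\[
u_p[k]=e^{i\theta\chi[k]},\qquad \theta=\arccos\frac1{1+\sqrt p}.
\]
For $p\equiv3\pmod4$, it is
\[
u_p[k]=\begin{cases}e^{i\phi}&\text{if }\chi[k]=-1,\\
1&\text{otherwise},\end{cases}
\qquad \phi=\arccos\frac{1-p}{1+p}.
\]
\end{defn}

Put $v=u_p$ in the first case and $v=e^{-i\phi/2}u_p$ in the second. Then
$A_p(v)=A_p(u_p)$. Since $\cos^2(\phi/2)=1/(p+1)$, in both cases we have
\begin{equation}
\label{eq:v}
v=c+is\chi+t\delta,\qquad c^2+s^2=1,
\end{equation}
where
\begin{align}
c&=\frac1{1+\sqrt p},& s&=\sin\theta,& t&=1-c=c\sqrt p
&&\text{if }p\equiv1\pmod4,\label{eq:one}\\
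c&=\frac1{\sqrt{p+1}},& s&=-c\sqrt p,& t&=is
&&\text{if }p\equiv3\pmod4.\label{eq:three}
\end{align}

\section{The main theorem}
\label{sec:theorem}

\subsection{Kloosterman sums}
\label{ssec:kloo}

In this subsection, $\psi$ is any nontrivial additive character of $\FF_p$.
Thus $\sum_{b\in\FF_p}\psi(b)=0$.

\begin{defn}
\label{def:kloo}
For $\nu\ge1$, let $\Tr_\nu(x)=x+x^p+\dots+x^{p^{\nu-1}}$ be the trace from
$\FF_{p^\nu}$ to $\FF_p$, and define the \emph{Kloosterman sum}
\[
K_\nu=\sum_{x\in\FF_{p^\nu}^\times}\psi\big(\Tr_\nu(x+x^{-1})\big).
\]
\end{defn}

Only $K_1$ occurs in the ambiguity function. The following classical lemma
ties it to the other $K_\nu$.

\begin{lem}
\label{lem:euler}
Factor $1+K_1T+pT^2=(1-\alpha T)(1-\beta T)$ over $\CC$. Then
$K_\nu=-\alpha^\nu-\beta^\nu$ for all $\nu\ge1$.
\end{lem}

\begin{proof}
For monic $f\in\FF_p[X]$ with $f(0)\ne0$, let $\sigma(f)\in\FF_p$ be the sum
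of $x+x^{-1}$ over the roots $x$ of $f$, with multiplicity, and put
$\lambda(f)=\psi(\sigma(f))$. Clearly $\lambda$ is completely multiplicative.

The sum of $\lambda(f)$ over the $f$ of degree $d$ is $1$ for $d=0$ and
$K_1$ for $d=1$. If $f=X^d+a_{d-1}X^{d-1}+\dots+a_0$ with $d\ge2$, then
$\sigma(f)=-a_{d-1}-a_1/a_0$. For $d=2$, summing over $a_1$ leaves only
$a_0=-1$, and the total is $p$. For $d\ge3$, summing over $a_{d-1}$ gives
$0$. Unique factorization now yields the identity of formal power series
\[
(1-\alpha T)(1-\beta T)=\sum_f\lambda(f)T^{\deg f}
=\prod_{\varpi}\big(1-\lambda(\varpi)T^{\deg\varpi}\big)^{-1},
\]
where $\varpi$ runs over the monic irreducibles other than $X$. Taking
logarithms and comparing the coefficients of $T^\nu/\nu$, we get
\[
-\alpha^\nu-\beta^\nu
=\sum_{d\mid\nu}\ \sum_{\deg\varpi=d}d\,\lambda(\varpi)^{\nu/d}.
\]
The right side is $K_\nu$. Indeed, the roots of these $\varpi$ partition
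$\FF_{p^\nu}^\times$, and each of the $d$ roots $x$ of $\varpi$ satisfies
$\Tr_\nu(x+x^{-1})=(\nu/d)\sigma(\varpi)$.
\end{proof}

The next lemma is the source of the square root cancellation.

\begin{lem}
\label{lem:count}
Let $k\ge1$, $r=p^k$, and $b\in\FF_p$. Then the set
\[
V_b=\{x\in\FF_{r^2}^\times:\Tr_{2k}(x+x^{-1})=b\}
\]
has fewer than $r^2/p+3r$ elements.
\end{lem}

\begin{proof}
Put $d=r/p$, and consider the Laurent polynomial
\[
g(X)=(X+X^{-1})+(X^p+X^{-p})+\dots+(X^d+X^{-d})
\]
over $\FF_p$. For $x\in\FF_{r^2}^\times$ we have
$\Tr_{2k}(x+x^{-1})=g(x)+g(x)^r$. Hence
\begin{equation}
\label{eq:conj}
g(x)^r=b-g(x)\quad\text{and}\quad (x^r)^r=x\qquad\text{for }x\in V_b .
\end{equation}

Let $M=dr+2r$. Since $d+2\le pd=r$, we have $M\le r^2$. Each integer $e$
with $0\le e<M$ can therefore be written uniquely as
\[
e=a+jd+\ell r,\qquad 0\le a<d,\quad 0\le j<p,\quad 0\le\ell<r .
\]
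Define
\[
P_e=X^{a}\,g^{j}\,X^{\ell r}\qquad\text{and}\qquad
Q_e=X^{ar}\,(b-g)^{j}\,X^{\ell}.
\]
By \eqref{eq:conj}, $P_e(x)^r=Q_e(x)$ for all $x\in V_b$. Since $jd<r$,
every exponent in $P_e$ or $Q_e$ is greater than $-r$. The highest term of
$P_e$ is $X^e$, whereas every exponent in $Q_e$ is at most
$ar+jd+\ell<dr+r$.

Thus the $M$ Laurent polynomials $Q_e$ lie in the span of the $M-1$
monomials $X^\mu$ with $-r<\mu<dr+r$. Choose $c_e\in\FF_p$, not all zero,
with $\sum c_eQ_e=0$, and set $P=\sum c_eP_e$. Then $P\ne0$, because the
$P_e$ have distinct degrees. On the other hand,
\[
P(x)^r=\sum c_eQ_e(x)=0\qquad\text{for }x\in V_b .
\]
So $X^rP$ is a nonzero polynomial that vanishes on $V_b$, and its degree is
less than $M+r=r^2/p+3r$.
\end{proof}

\begin{thm}[Weil]
\label{thm:weil}
$|K_1|\le2\sqrt p$.
\end{thm}

\begin{proof}
Let $r=p^k$ and $D=r^2/p+3r$. The numbers $D-|V_b|$ are positive by
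Lemma~\ref{lem:count}, and $\sum_b|V_b|=r^2-1$. Since $\sum_b\psi(b)=0$,
\[
|K_{2k}|=\Big|\sum_{b\in\FF_p}\big(D-|V_b|\big)\psi(b)\Big|
\le pD-(r^2-1)=3p^{k+1}+1 .
\]
By Lemma~\ref{lem:euler}, the power series
\[
-\sum_{k\ge1}K_{2k}T^k
=\frac{\alpha^2T}{1-\alpha^2T}+\frac{\beta^2T}{1-\beta^2T}
\]
therefore converges for $|T|<1/p$. The right side has poles at $\alpha^{-2}$
and $\beta^{-2}$, even if these coincide. Hence $|\alpha|,|\beta|\le\sqrt p$,
and $|K_1|=|\alpha+\beta|\le2\sqrt p$.
\end{proof}

\begin{rem}
The constant $3$ in Lemma~\ref{lem:count} has no effect on the result, since
only a radius of convergence is extracted from it. This is why crude degree
estimates, over extensions of even degree alone, are enough.
\end{rem}

\subsection{Main bound}
\label{ssec:main}

Fix $m,n\in\FF_p$ with $m\ne0$. Write $m=2h$ in $\FF_p$, and set
\[
\psi(x)=e^{-2\pi inx/p},\qquad z=\psi(h),\qquad y=\im z,
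\]
\[
G=\sum_{x\in\FF_p}\chi[x]\psi(x),\qquad
J=\sum_{x\in\FF_p}\chi[x^2-h^2]\psi(x).
\]
The character $\psi$ is now allowed to be trivial.

\begin{lem}
\label{lem:sums}
The sum $J$ is real, and $\overline G=\chi[-1]G$. If $n=0$, then $J=-1$. If
$n\ne0$, then $|J|\le2\sqrt p$ and $|G|=\sqrt p$.
\end{lem}

\begin{proof}
The first two claims follow on replacing $x$ by $-x$. For each $x$, the
equation $hw^2-2xw+h=0$ has $1+\chi[x^2-h^2]$ solutions $w\in\FF_p$, all
nonzero. This gives the Jacobsthal--Sali\'e formula
\[
\sum_{x\in\FF_p}\psi(x)+J=\sum_{w\in\FF_p^\times}\psi\big(h(w+w^{-1})/2\big).
\]
For $n=0$ it reads $p+J=p-1$. For $n\ne0$ it says that $J$ is the sum $K_1$
for the nontrivial character $x\mapsto\psi(hx/2)$, so
Theorem~\ref{thm:weil} applies. Finally, for $n\ne0$,
\[
|G|^2=\sum_{w\ne0}\sum_{x}\chi[xw]\chi[w]\psi(xw-w)
=\sum_{x}\chi[x]\sum_{w}\psi\big((x-1)w\big)=p,
\]
where the added term $w=0$ contributes $\sum_x\chi[x]=0$.
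\end{proof}

\begin{lem}
\label{lem:identity}
Let $B=pz\,A_p(u_p)[m,n]$. Then
\begin{equation}
\label{eq:B}
B=pc^2\delta[n]+s^2J+2csy\,G+
\begin{cases}
2t\re(v[m]z)&\text{if }p\equiv1\pmod4,\\
2sy\,(c+is\chi[m])&\text{if }p\equiv3\pmod4.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
The substitution $k=x-h$ gives
$B=\sum_x v[x+h]\,\overline{v[x-h]}\,\psi(x)$. By \eqref{eq:v},
\[
v[x+h]\,\overline{v[x-h]}
=c^2+s^2\chi[x^2-h^2]+ics\big(\chi[x+h]-\chi[x-h]\big),
\]
except that $\bar t\,v[m]$ must be added at $x=h$, and
$t\,\overline{v[-m]}$ at $x=-h$. Multiply by $\psi(x)$ and sum. Since
$i(\bar z-z)=2y$, we obtain
\[
B=pc^2\delta[n]+s^2J+2csy\,G+\bar t\,v[m]z+t\,\overline{v[-m]}\,\bar z .
\]
If $p\equiv1\pmod4$, then $t$ is real and $v[-m]=v[m]$. If
$p\equiv3\pmod4$, then $t=is$ and $\overline{v[-m]}=v[m]=c+is\chi[m]$. In
each case the last two terms combine as stated.
\end{proof}

The main theorem now follows directly from \eqref{eq:B}.

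\begin{thm}
\label{thm:main}
For every odd prime $p$, the Bj\"orck sequence $u_p$ is a CAZAC sequence,
and for all $(m,n)\in(\FF_p\times\FF_p)\smallsetminus\{(0,0)\}$,
\[
|A_p(u_p)[m,n]|<\frac{2}{\sqrt p}+
\begin{cases}
4/p&\text{if }p\equiv1\pmod4,\\
4/p^{3/2}&\text{if }p\equiv3\pmod4.
\end{cases}
\]
\end{thm}

\begin{proof}
Since $|u_p[k]|=1$ for all $k$, we have $A_p(u_p)[0,n]=0$ for $n\ne0$. So
let $m\ne0$. We use \eqref{eq:B} and Lemma~\ref{lem:sums}, noting that
$|B|=p\,|A_p(u_p)[m,n]|$. If $n=0$, then $z=1$, $y=0$, and $J=-1$.

Suppose $p\equiv1\pmod4$, so that \eqref{eq:one} holds. For $n=0$,
\[
B=t^2-s^2+2tc=(t+c)^2-1=0 .
\]
For $n\ne0$, since $0<s<1$ and $c\sqrt p=t<1$,
\[
|B|\le2s^2\sqrt p+2sc\sqrt p+2t<2\sqrt p+4 .
\]

Suppose $p\equiv3\pmod4$, so that \eqref{eq:three} holds. For $n=0$, we get
$B=pc^2-s^2=0$. For $n\ne0$, the sum $J$ is real, the sum $G$ is purely
imaginary, and $|cs|=c^2\sqrt p$. Hence
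\begin{align*}
|\re B|&=|s^2J+2csy|\le2\sqrt p\,(s^2+c^2)=2\sqrt p,\\
|\im B|&\le2|csG|+2s^2=4s^2<4 .
\end{align*}
Therefore $|B|<\sqrt{4p+16}<2\sqrt p+4/\sqrt p$. In both cases, division by
$p$ completes the proof.
\end{proof}

\begin{rem}
For $n\ne0$, equation \eqref{eq:B} gives $|B-s^2J|\le4$, and
$s^2\ge1-1/p$. Thus Theorem~\ref{thm:main} implies in turn that
$|K_1|\le2\sqrt p+O(1)$. Every proof of the theorem must therefore contain,
or quote, an estimate of essentially the strength of Theorem~\ref{thm:weil}.
\end{rem}

\section{Table}
\label{sec:table}

As a check on the signs in \eqref{eq:B}, Table~\ref{tab:check} evaluates
that formula at one point for each of the first three odd primes. The last
column agrees with the maxima of $|A_p(u_p)|$ off the origin recorded in
\cite[Table~1]{BBW}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}
\hline
$p$ & $(m,n)$ & $J$ & $B$ & $|B|/p$\\ \hline
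$3$ & $(1,1)$ & $-1$ & $-1.5+2.5981\,i$ & $1$\\ \hline
$5$ & $(1,2)$ & $2.6180$ & $5$ & $1$\\ \hline
$7$ & $(1,4)$ & $2.0489$ & $2.4377-3.4122\,i$ & $0.5991$\\ \hline
\end{tabular}
\medskip
\caption{Values of \eqref{eq:B}, rounded to four decimal places}
\label{tab:check}
\end{table}

\end{document}
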